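# Near-optimal distance estimation and subquadratic counting from conditional samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the total variation distance between two arbitrary distributions on $\{0,1\}^n$ can be estimated to within $\varepsilon$ using $\tilde O(n/\varepsilon^2)$ subcube conditional samples. This is optimal up to logarithmic factors, and the previous bounds were quadratic in $n$. With prefix conditioning only, we prove that $\tilde\Omega(n^2/\varepsilon^2)$ samples are necessary for $n^{-O(1)}\le\varepsilon\le c/\log^2n$. We also estimate the mass of a typical point with $\tilde O(n^{5/4}/\varepsilon^2)$ subcube samples. This reduces approximate counting to subquadratically many calls to a conditional sampler.

## 1. Introduction

A *subcube query* to a distribution $\mu$ on $\{0,1\}^n$ fixes the coordinates in a set $S$ and receives a sample from $\mu$ conditioned on those values. A *prefix query* is the case $S=\{1,\dots,j\}$. On a subcube of mass zero, the oracle samples from an arbitrary fixed distribution on that subcube. The end of Section 3 removes this convention. The notation $\tilde O$ hides powers of $\log(n/\varepsilon)$.

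### Previous results

**Distance estimation.** Kumar, Meel and Pote [KMP] estimated $d_{TV}(\mu,\nu)$ with $\tilde O(n^3/\varepsilon^5)$ queries. Adar [A] improved this to $O(n^2/\varepsilon^4)$, and Price, Tian, Xun and Zhu [PTXZ] to $\tilde O(n^2/\varepsilon^2)$. All three use only prefix queries. To my knowledge, nothing better was known with general subcubes. The bound $\tilde O(n/\varepsilon^2)$ was known for the easier task of distinguishing $\mu=\nu$ from $d_{TV}>\varepsilon$ [AFL].

The known lower bounds were $\Omega(n/\log n)$ for subcube queries [CDKS, KMP], and $\Omega(n/\varepsilon^2)$ for prefix queries that return only the next symbol [PTXZ]. The latter paper asks whether a superlinear lower bound or a subquadratic algorithm exists in its model.

**Mass estimation.** The chain rule estimates $\mu(x)$ for typical $x$ to within a factor $1\pm\varepsilon$ with $O(n^2/\varepsilon^2)$ queries. This is the classical reduction from counting to sampling [JVV, DF]. Adar [A] proved it optimal for prefix queries.

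Simulated annealing [SVV] uses fewer samples, but draws them from reweighted distributions, which conditioning does not provide. The subquadratic counting algorithms of [CCLZ] use the structure of spin systems.

### New results

Estimators must succeed with probability $2/3$. The lower bounds assume that $n$ is sufficiently large.

**Theorem 1.** For all $\mu,\nu$ on $\{0,1\}^n$, one can estimate $d_{TV}(\mu,\nu)$ to within $\pm\varepsilon$ using $\tilde O(n/\varepsilon^2)$ subcube queries, made in two rounds. For $\varepsilon\le1/40$, every algorithm needs $\Omega(n/(\varepsilon^2\log^4n))$ subcube queries, even if $\nu$ is known.

**Theorem 2.** Given $x$ in the support of $\mu$, an algorithm making $\tilde O(n^{5/4}/\varepsilon^2)$ subcube queries in expectation returns $\hat h$ such that
$$\mathbb E_{x\sim\mu}\,\mathbb E\big(\hat h-\ln(1/\mu(x))\big)^2\le\varepsilon^2 .$$

By Markov's inequality, Theorem 2 solves the task for which [A] proves a quadratic prefix lower bound.

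It also improves the reduction from counting to sampling. Suppose that $\mu(x)=W(x)/\mathcal Z$ and that we can evaluate $W$. Draw $x\sim\mu$ and output $W(x)e^{\hat h}$. This approximates $\mathcal Z$ to within a factor $1\pm O(\varepsilon)$ with $\tilde O(n^{5/4}/\varepsilon^2)$ sampler calls, for arbitrary nonnegative weights $W$.

**Theorem 3.** For every $A$ there is $c>0$ such that, for $n^{-A}\le\varepsilon\le c/\log^2n$, estimating $d_{TV}$ to within $\pm\varepsilon$ requires $\Omega(n^2/(\varepsilon^2\log^7n))$ prefix queries.

This holds even though each query returns a whole string. In this range of $\varepsilon$, the algorithm of [PTXZ] is therefore optimal up to logarithms for binary alphabets, which answers their question. In particular, no prefix algorithm uses $n^{2-\Omega(1)}\mathrm{poly}(1/\varepsilon)$ queries.

Theorem 3 does not cover constant $\varepsilon$, and I do not know whether the exponent $5/4$ is optimal.

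### Method and credit

We average the chain rule over random orders, as in any-order generative models [UML, JSJN]. One sample then gives information about every free coordinate. Those coordinates may be strongly correlated and strongly biased. The main new tool, Lemma 5, shows that on average the resulting statistic nevertheless concentrates as if they were independent. It builds on the pinning lemma [M, RT] and is related to multi-overlap concentration [BP].

We also use the Poisson product estimator [BPRF] and multilevel Monte Carlo [G], which [PTXZ] applied to this problem. The subcube lower bound uses moment matching on product distributions, as in [CCRSW]. The prefix lower bound starts from the random tree of [A].

## 2. Concentration under random pinning

Assume $n\ge2$ and $\varepsilon\le1/2$. Write $a\lesssim b$ for $a\le b\log^{O(1)}(n/\varepsilon)$. The letters $C,c$ denote positive constants. Let $L+1$ be the least power of two above $(Cn/\varepsilon)^5$, for a large $C$. Put
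$$T=\ln L,\qquad H=\sum_{k\le L}\frac1k,\qquad g(p)=\sum_{k=1}^L\frac{(1-p)^k}{k}.$$
Since $-g'(p)=(1-(1-p)^L)/p$ lies between $1/(p+1/L)$ and $1/p$,
$$-\ln(p+1/L)\le g(p)\le\min(-\ln p,H),\qquad |g(p)-g(p')|\le|\ln(p/p')|.\tag{1}$$

Give the coordinates independent rate-one exponential clocks $c_i$, and let $S_t=\{i:c_i\le t\}$. For every set function $f$,
$$\frac d{dt}\mathbb Ef(S_t)=\mathbb E\sum_i\big[f(S_t\cup\{i\})-f(S_t)\big].\tag{2}$$

For a point $x$, a *sample at time $t$* is an answer to the query that fixes the coordinates $S_t$ to $x_{S_t}$. Let $p_i(t)$ be the probability that such a sample agrees with $x$ in coordinate $i$. For independent samples $y^1,y^2,\dots$ at time $t$, define
$$N_k(t)=\#\{i:\ y^1_i,\dots,y^k_i\text{ all differ from }x_i\}.$$
Then
$$\mathbb E\Big[\sum_{k\le L}N_k(t)/k\ \Big|\ x,S_t\Big]=\sum_ig(p_i(t)).\tag{3}$$

For the rest of this section, $x\sim\mu$ is independent of the clocks. Let $\mathcal F_t$ be generated by $(S_s,x_{S_s})_{s\le t}$, and let $\mathrm{Var}_t$ denote variance given $\mathcal F_t$. The marginals $m_i(t)=\mathbb E[x_i\mid\mathcal F_t]$ are martingales. Given $\mathcal F_t$, the points $x,y^1,y^2,\dots$ are i.i.d. Hence, writing $m_i=m_i(t)$,
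$$\Phi_k(t):=\mathbb E[N_k(t)\mid\mathcal F_t]=\sum_i\big[m_i(1-m_i)^k+(1-m_i)m_i^k\big]\le n/k .$$
For a random process $f$, write $\|f\|^2=\int_0^{2T}\mathbb Ef(t)^2dt$.

Fix $k\ge1$. We use the convex potential $\psi(m)=e^{-km/2}/k$ and its Bregman divergence
$$\Delta(m,m')=\psi(m)-\psi(m')-\psi'(m')(m-m').$$
Call $\gamma:[0,1]\to\mathbb R$ *admissible* if $|\gamma(m)|+|\gamma'(m)|/k\le Ce^{-km/2}$. The functions $(1-m)^k$, $(1-m)^{k-1}$ and $km(1-m)^{k-1}$ are admissible.

**Lemma 4.** For admissible $\gamma$,
$$\int_0^{2T}\mathbb E\,\mathrm{Var}_t\Big(\sum_i\gamma(m_i(t))x_i\Big)dt\lesssim n/k .$$

*Proof.* We first show that the coefficients change slowly. We then show that a linear form with old coefficients is already well predicted.

Put $a=k\min(m,m')/2$ and $d=k(m-m')/2$. Then
$$k\Delta(m,m')=e^{-km'/2}(e^{-d}-1+d)\ge ce^{-a}(1+d_+)\min(1,d^2).$$
Also $km=2(a+d_+)$ and $|\gamma(m)-\gamma(m')|\le Ce^{-a}\min(1,|d|)$. Therefore
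$$m(\gamma(m)-\gamma(m'))^2\le C\Delta(m,m').$$

For $s\ge0$, let $u_i(s)=\gamma(m_i(s))$ and $\Psi(s)=n/k+\mathbb E\sum_i\psi(m_i(s))$. Set both to zero for $s<0$. Then $\Psi$ is nondecreasing and at most $2n/k$. For $s'<s$,
$$\mathbb E\sum_i(u_i(s)-u_i(s'))^2x_i\le C\big(\Psi(s)-\Psi(s')\big).\tag{4}$$
When $s'\ge0$, this follows from the previous inequality and the martingale property. When $s'<0$, it follows from $m\gamma(m)^2\le C/k$.

Next, let $v$ be an $\mathcal F_s$-measurable vector, let $t>s$, and put $\theta=1-e^{-(t-s)}$. The quantity
$$\sum_{i\in S_s}v_ix_i+\theta^{-1}\sum_{i\in S_t\setminus S_s}v_ix_i$$
is $\mathcal F_t$-measurable. Given $x$ and $\mathcal F_s$, it has mean $\langle v,x\rangle$ and variance at most $(\theta^{-1}-1)\sum_iv_i^2x_i$. Conditional expectation minimizes squared error, so
$$\mathbb E\,\mathrm{Var}_t\langle v,x\rangle\le\frac1{t-s}\,\mathbb E\sum_iv_i^2x_i.\tag{5}$$
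For $s=t$, Cauchy–Schwarz gives the same bound with $n$ in place of $1/(t-s)$.

Let $b_0=0$ and $b_j=2^{j-1}/n$ for $j\ge1$. For $t\le2T$, the vector $u(t)$ is the sum of $O(\log(nT))$ increments $u(t-b_j)-u(t-b_{j+1})$. By (4) and (5), the linear form given by increment $j$ has expected conditional variance at most
$$C\,\frac{\Psi(t-b_j)-\Psi(t-b_{j+1})}{b_{j+1}-b_j}.$$
This integrates to $O(n/k)$. Cauchy–Schwarz over $j$ completes the proof. ∎

**Lemma 5.** For every $\mu$ and every $k\ge1$, $\ \|N_k-\Phi_k\|^2\lesssim n/k$.

*Proof.* Let $\Gamma$ be the covariance matrix of $x$ given $\mathcal F_t$. Suppose we also reveal $x_j$. With probability at least $1/2$ it takes its likelier value. In that event the new marginal $m_i'$ satisfies $m_i'\le2m_i$ and $|m_i'-m_i|\ge|\Gamma_{ij}|$.

On $[0,2m_i]$ we have $\psi''\ge ke^{-km_i}/4$. So the expected increase of $\psi(m_i)$, which equals $\mathbb E\Delta(m_i',m_i)$, is at least $ke^{-km_i}\Gamma_{ij}^2/16$. By (2),
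$$\int_0^{2T}\mathbb E\sum_{i,j}ke^{-km_i}\Gamma_{ij}^2\,dt\le16n/k.\tag{6}$$

The count $N_k$ is the sum of $f=\sum_ix_i\prod_{l\le k}(1-y_i^l)$ and the same expression with all bits complemented. By symmetry it suffices to treat $f$. Condition on $\mathcal F_t$ and put
$$a_i=\prod_{l=1}^k(1-y_i^l),\qquad b_i=x_i\prod_{l=2}^k(1-y_i^l).$$
Let $\bar a,\bar b$ be the means of these vectors. The Efron–Stein inequality over the $k+1$ independent points gives
$$\mathrm{Var}_tf\le\bar a^{\top}\Gamma\bar a+k\,\bar b^{\top}\Gamma\bar b+\sum_{i,j}\Gamma_{ij}\big[\mathrm{Cov}(a_i,a_j)+k\,\mathrm{Cov}(b_i,b_j)\big].$$
Both $\bar a_i=(1-m_i)^k$ and $k\bar b_i=km_i(1-m_i)^{k-1}$ are admissible functions of $m_i$. Lemma 4 therefore handles the first two terms.

For the last term, discard coordinates with $\Gamma_{ii}=0$, and let $\rho_{ij}$ be the correlation of $x_i$ and $x_j$. Expanding in products of standardized bits gives
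$$\mathrm{Cov}(a_i,a_j)=\sum_{I\ne\emptyset}\hat a_i(I)\hat a_j(I)\rho_{ij}^{|I|}.$$
Thus $|\mathrm{Cov}(a_i,a_j)|\le|\rho_{ij}|\sqrt{\mathrm{Var}\,a_i\,\mathrm{Var}\,a_j}$, and the same holds for $b$. The variables $a_i,b_i$ are Bernoulli, and their means give
$$\mathrm{Var}\,a_i\le Ck\Gamma_{ii}e^{-km_i},\qquad \mathrm{Var}\,b_i\le C\Gamma_{ii}e^{-km_i}.$$
The last term is therefore at most
$$Ck\sum_{i,j}\Gamma_{ij}^2e^{-k(m_i+m_j)/2}\le Ck\sum_{i,j}\Gamma_{ij}^2e^{-km_i}.$$
Now apply (6). ∎

## 3. Distance estimation: the upper bound in Theorem 1

Superscripts $\mu,\nu$ indicate which oracle is used. Let $\omega(x)=\min(\mu(x),\nu(x))$, so that $\sum_x\omega(x)=1-d_{TV}(\mu,\nu)$.

### 3.1 Truncated likelihoods

For every $x$, including points outside the support, define
$$\tilde\mu(x)=\exp\Big(-\int_0^T\mathbb E\Big[\sum_ig(p_i^\mu(t))\,\Big|\,x\Big]dt\Big).$$
Define $\tilde\nu$ in the same way.

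**Lemma 6.** We have $\tilde\mu\ge\mu$ and $\sum_x\tilde\mu(x)\le1+\eta$, where $\eta=O(nH/L)$. The same holds for $\nu$.

*Proof.* For the first claim, suppose $\mu(x)>0$. Apply (2) to $f(S)=-\ln\mu(x_S)$ and use $g(p)\le-\ln p$.

For the second, extend the integral to infinity. This adds at most $nHe^{-T}=nH/L$. The extended integral equals $\mathbb E\sum_ig(p_i(c_i-))$. By Jensen's inequality and (1),
$$\tilde\mu(x)\le e^{nH/L}\,\mathbb E\prod_i\big(p_i(c_i-)+1/L\big).$$
Fix the clocks and sum over the bits of $x$ in reverse clock order. The product sums to $(1+2/L)^n$. ∎

Let $R=\tilde\nu/\tilde\mu$ and $w=\min(1,R)$. Pointwise,
$$\omega-(\tilde\mu-\mu)\le\mu w\le\omega+(\tilde\nu-\nu).\tag{7}$$
So $\mathbb E_\mu w$ is within $\eta$ of $1-d_{TV}$, and it suffices to estimate $\mathbb E_\mu w$.

### 3.2 One trial

Given $x$, draw $t$ uniformly from $[0,T]$ and draw $S_t$. Independently draw $K\in\{1,\dots,L\}$ with $\Pr[K\ge k]=1/k$. Take $K$ samples at time $t$ from each oracle. Set
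$$Y^\mu=\sum_{k\le K}N_k^\mu(t),\qquad Y^\nu=\sum_{k\le K}N_k^\nu(t),\qquad Z=T(Y^\nu-Y^\mu).$$
The expected cost is $2H$ queries. By (3), $\mathbb E[Z\mid x]=-\ln R(x)$.

**Lemma 7.** We have $\sum_x\omega(x)\,\mathbb E[Z^2\mid x]\lesssim n$. For $B\ge2nH$, we also have $\sum_x\nu(x)\Pr[Y^\nu>B\mid x]\lesssim n/B^2$.

*Proof.* If the variables $\xi_k$ are independent of $K$, then Cauchy–Schwarz and $\mathbb EK=H$ give
$$\mathbb E\Big(\sum_{k\le K}\xi_k\Big)^2\le H\sum_{k\le L}\mathbb E\xi_k^2.\tag{8}$$
Since $\sum_{k\le L}\Phi_k^\nu\le nH\le B/2$, the second claim follows from (8), Lemma 5 and Chebyshev's inequality.

For the first claim, write
$$N_k^\nu-N_k^\mu=(N_k^\nu-\Phi_k^\nu)-(N_k^\mu-\Phi_k^\mu)+(\Phi_k^\nu-\Phi_k^\mu).$$
By (8), it suffices to show that each term has $\omega$-weighted second moment $\lesssim n/k$. The weight $\omega$ is dominated by both $\mu$ and $\nu$, so Lemma 5 handles the first two terms.

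The function $u\mapsto u^2(1-u^2)^k$ has derivative $O(k^{-1/2})$ on $[0,1]$. By Cauchy–Schwarz,
$$(\Phi_k^\nu-\Phi_k^\mu)^2\le\frac{Cn}k\sum_id_i,\qquad d_i=1-\sqrt{m_i^\mu m_i^\nu}-\sqrt{(1-m_i^\mu)(1-m_i^\nu)}.$$

Let $f(S)=\sum_{\sigma\in\{0,1\}^S}\sqrt{\mu(\sigma)\nu(\sigma)}\in[0,1]$, where $\mu(\sigma)$ is the mass of the subcube $\sigma$. Then
$$f(S)-f(S\cup\{i\})=\sum_\sigma\sqrt{\mu(\sigma)\nu(\sigma)}\,d_i(\sigma).$$
The $\omega$-mass of $\sigma$ is at most $\sqrt{\mu(\sigma)\nu(\sigma)}$. By (2), the $\omega$-weighted time integral of $\mathbb E\sum_id_i$ is at most $1$. This handles the third term. ∎

### 3.3 A product estimator

Lemma 7 says little about points with $\nu(x)\ll\mu(x)$. We therefore need an estimate of $R$ that is small whenever $R$ is small, whatever the variance of $Z$.

Let $M\ge4nTH^2$ and $B=M/(2TH)$. Given $x$, run $\mathrm{Poisson}(M)$ independent trials. Each trial contributes the factor
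$$F=(1-Z/M)\,\mathbf 1[Y^\nu\le B].$$
This factor is nonnegative because $Z\le TY^\nu$. Let $\hat R$ be the product of the factors, and let $\hat w_M=\min(1,\hat R)$.

**Lemma 8.** $\ \mathbb E_{x\sim\mu}\mathbb E(\hat w_M-w)^2\le\tilde O(n)/M+8\eta$.

*Proof.* Fix $x$, and let $\mathcal O$ be the event $Y^\nu>B$. We first show that $\mathbb E\hat R\le R$.

Condition on the whole sequence $(N_k^\nu)_{k\le L}$, which is nonincreasing and bounded by $n$. Let $k_0$ be the first index at which its partial sum exceeds $B$, if there is one. Then $\mathcal O=\{K\ge k_0\}$, and on this event $Y^\nu\le K(B+n)/k_0$. Since $\mathbb E[K\mid K\ge k_0]\le k_0H$,
$$\mathbb E[Z\mathbf 1_{\mathcal O}]\le T(B+n)H\Pr[\mathcal O]\le M\Pr[\mathcal O].$$
Hence $\mathbb EF\le1-\mathbb EZ/M$, and so $\mathbb E\hat R=e^{M(\mathbb EF-1)}\le R$.

For $z\le1$ we have $\sqrt{1-z}\ge1-z/2-z^2/2$. The right side is less than $2$ for all real $z$. Thus
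$$\sqrt F\ge1-\frac Z{2M}-\frac{Z^2}{2M^2}-2\cdot\mathbf 1_{\mathcal O}.$$
Put $v(x)=\mathbb EZ^2/(2M)+2M\Pr[\mathcal O]$. Then $\mathbb E\sqrt{\hat R}=e^{M(\mathbb E\sqrt F-1)}\ge\sqrt R\,e^{-v}$. Together with $\mathbb E\hat R\le R$, this gives
$$\mathbb E\Big(\sqrt{\hat R/R}-1\Big)^2\le2\min(1,v).$$

Checking the cases $R\le1$ and $R>1$ shows that $(\hat w_M-w)^2\le4w\big(\sqrt{\hat R/R}-1\big)^2$. Average over $x\sim\mu$ and use (7). The result is at most $8\sum_x\omega(x)v(x)+8\eta$. By Lemma 7, $\sum_x\omega(x)v(x)\lesssim n/M$. ∎

### 3.4 Averaging

Let $J=\lceil\log_2(16/\varepsilon^2)\rceil$. By Lemma 8, there is $M_0\lesssim n$ such that, with $M_j=2^jM_0$, the estimate $\hat w_{M_j}$ has mean squared error at most $2^{-j}$ for all $j\le J$.

Let $V_0=\hat w_{M_0}$ and $V_j=\hat w_{M_j}-\hat w_{M_{j-1}}$, where both terms use the same $x\sim\mu$. Then $\mathbb EV_j^2\le6\cdot2^{-j}$. Average $\lceil CJ2^{-j}/\varepsilon^2\rceil$ independent copies of each $V_j$, and add the averages.

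As an estimate of $1-d_{TV}$, this sum has bias at most $\varepsilon/4+\eta$ and variance at most $\varepsilon^2/100$. Its expected cost is $\tilde O(n/\varepsilon^2)$, and we abort if the cost exceeds a large constant multiple of that bound. The points $x$ are drawn in the first round, and all other queries are made in the second. This proves the upper bound. ∎

**Adversarial answers on empty subcubes.** These can be handled with extra rounds. Before computing $\hat w_M$, query $\nu$ on the prefix $x_{<i}$ until the value $x_i$ appears, for $i=1,\dots,n$ in turn. If this takes more than $M$ queries, return $0$. No subcube of mass zero is then ever queried. For $x\sim\nu$, the uncapped check takes at most $2n$ queries in expectation. By (7), the error in Lemma 8 grows by at most $2n/M+\eta$.

## 4. Mass estimation: proof of Theorem 2

Throughout, $x\sim\mu$ and $h=-\ln\mu(x)=-\sum_i\ln p_i(c_i-)$.

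There is now no second distribution to cancel $\Phi_k$, so we must integrate it over time. We fix the clocks coarsely, use a pilot sample to find where the integrand changes, and average many cheap runs that redraw the fine part of the clocks.

### 4.1 The skeleton

Let $\tau=n^{-1/4}$ and $Q=\lceil T/\tau\rceil+1$. Draw $u$ uniformly from $(0,\tau)$. Put $s_0=0$ and $s_j=u+(j-1)\tau$ for $1\le j\le Q$. The *skeleton* is $(u,S_{s_1},\dots,S_{s_Q})$.

Let $J_j=[s_j,s_{j+1}-1/L)$ for $0\le j<Q$, and let $J$ be the union of these intervals. For $t\in J_j$, put
$$A_t=S_{s_{j+1}}\setminus S_t,\qquad\lambda(t)=\big(1-e^{-(s_{j+1}-t)}\big)^{-1}.$$
Then $\int_J\lambda\lesssim1/\tau$. We use two properties of exponential clocks.

- **(a)** Given $u$, $x$ and $\mathcal F_t$, each $i\notin S_t$ lies in $A_t$ independently with probability $1/\lambda(t)$.
- **(b)** Given $x$ and the skeleton, the clocks are independent, and each clock in $A_t$ rings at rate $\lambda(t)$.

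We will estimate $h^\circ=\sum_{i:c_i\in J}g(p_i(c_i-))$. Given the clocks and the bits revealed before $c_i$, the bit $x_i$ has mean $m_i(c_i-)$. By (1), $0\le-\ln p-g(p)\le\ln(1+1/(Lp))$. Using $\ln^2(1+z)\le z$, $\ p\ln^2p\le1$ and $\Pr[c_i\notin J]\le(Q+1)/L$, we get
$$\mathbb E(h-h^\circ)^2\le Cn^2Q/L\le\varepsilon^2/4.\tag{9}$$

### 4.2 Approximate monotonicity

A *level* is a power of two $r\le L$. For each level define
$$U^+=\sum_{k<2r}\frac{\Phi_k}{\max(k,r)},\qquad U^-=\sum_{k<r}\frac{\Phi_k}r,\qquad\text{so that}\quad U^+-U^-=\sum_{k=r}^{2r-1}\frac{\Phi_k}k .$$

**Lemma 9.** Let $U$ be $U^+$ or $U^-$, and let $U^*(s)=\sup_{t\ge s}U(t)$. Then $U^*$ is nonincreasing, takes values in $[0,n/r]$, and satisfies $\|U^*-U\|^2\lesssim n/r$.

*Proof.* Let $D_k=\sum_{l<k}\Phi_l=\sum_i\big(1-m_i^k-(1-m_i)^k\big)\in[0,n]$. By summation by parts, $U$ is a nonnegative combination of the $D_k$ with $k\le2r$, of total weight $1/r$.

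Let $\gamma(m)=(1-m)^{k-1}-m^{k-1}$. By concavity,
$$D_k(t)-D_k(s)\le k\sum_i\gamma(m_i(s))\big(m_i(t)-m_i(s)\big).$$
The right side is a martingale in $t\ge s$. By Doob's inequality, its supremum has second moment at most
$$4k^2\,\mathbb E\,\mathrm{Var}_s\Big(\sum_i\gamma(m_i(s))x_i\Big).$$
Apply Lemma 4 to $x$ and to its complement. The integral over $s$ is $\lesssim nk\le2nr$. The triangle inequality for $\|\cdot\|$ completes the proof. ∎

### 4.3 The pilot

Draw the skeleton once, and take $2n$ samples at each time $s_j$. This costs $\lesssim n^{5/4}$ queries. The samples serve two purposes.

**Brackets.** For each level $r\le n$ and each $U\in\{U^+,U^-\}$, form $\hat U(s_j)$ by replacing $\Phi_k$ with $N_k$. For $r>n$, put $\hat U=0$, whose squared error is at most $(n/r)^2\le n/r$.

Let $(\beta_1,\dots,\beta_Q)$ be the Euclidean projection of $(\hat U(s_j))_{j=1}^Q$ onto the nonincreasing sequences in $[0,n/r]$. Put $\beta_0=n/r$. The sequence $(U^*(s_j))_j$ lies in this convex set, so projecting does not increase the distance to it. Since the grid is uniformly shifted, Lemmas 5 and 9 give
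$$\tau\,\mathbb E\sum_{j=1}^Q\big(\beta_j-U^*(s_j)\big)^2\lesssim n/r .$$

For the analysis, define $\tilde U(t)$ on $J_j$ by clipping $U^*(t)$ to $[\beta_{j+1},\beta_j]$. Clipping changes the value by at most the larger of the two endpoint errors, and the upper clip is inactive when $j=0$. So $\tilde U$ is nonincreasing, and
$$\mathbb E\int_J(\tilde U-U)^2\lesssim n/r.\tag{10}$$

**Marginals.** Let $\hat m_{ij}$ be one plus the number of ones seen in coordinate $i$ at time $s_j$, divided by $2n+2$. Put $\hat g_{ij}=g(\hat m_{ij})$ if $x_i=1$, and $\hat g_{ij}=g(1-\hat m_{ij})$ otherwise. We claim that
$$\mathbb E\sum_j\int_{J_j}\sum_i\big(g(p_i(t))-\hat g_{ij}\big)^2dt\lesssim\tau n.\tag{11}$$

For $0\le z\le2n+2$ we have $z\ln^2z\lesssim z\ln z-z+1$. Use (1) and average over $x_i$. The expected summand in (11) is then $\lesssim\mathbb E\,\mathrm{KL}(m_i(t)\,\|\,\hat m_{ij})$.

Let $\mathsf H$ denote binary entropy. Given $u$, the martingale property shows that
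$$\mathbb E\,\mathrm{KL}(m_i(t)\|\hat m_{ij})=\mathbb E\big[\mathsf H(m_i(s_j))-\mathsf H(m_i(t))\big]+\mathbb E\,\mathrm{KL}(m_i(s_j)\|\hat m_{ij}).$$
The first term is at most its value at $t=s_{j+1}$. These values telescope over $j$, so they contribute at most $\tau n\ln2$ in total. The second term is at most $1/(2n+1)$, by Jensen's inequality and $\mathbb E[m/(1+\mathrm{Bin}(2n,m))]\le1/(2n+1)$. This proves (11).

### 4.4 One run

Redraw the clocks conditionally on the skeleton. To *evaluate level $r$ at time $t\in J$*, take $2r-1$ fresh samples at time $t$ and compute
$$X_r(t)=\lambda(t)\sum_{i\in A_t}a_i,\qquad a_i=\sum_{k=r}^{2r-1}\frac1k\,\mathbf 1[y_i^1,\dots,y_i^k\text{ all differ from }x_i].$$
Given $x$, $u$ and the clocks, $\sum_rX_r(t)$ has mean
$$G(t)=\lambda(t)\sum_{i\in A_t}g(p_i(t)).$$

We have $0\le a_i\le1$ and $\sum_ia_i=\sum_{k=r}^{2r-1}N_k/k$. By (a), given $u$,
$$\mathbb E\Big(X_r(t)-\sum_ia_i\Big)^2\le\lambda(t)\,\mathbb E\sum_ia_i\le\lambda(t)\,n/r .$$
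Together with Lemma 5 and (10), this gives
$$\mathbb E\int_J(X_r-\tilde U^++\tilde U^-)^2\lesssim\frac n{r\tau}.\tag{12}$$

For each level $r$ and each interval $J_j$, use the brackets to set
$$b=\beta^+_{j+1}-\beta^-_{j+1},\qquad d=(\beta_j^+-\beta_{j+1}^+)+(\beta_j^--\beta_{j+1}^-),\qquad\rho=\frac{\tau\sqrt n}{d+\tau n/r}.$$
Partition $[s_j,\infty)$ into cells of length $\rho$, and choose an independent uniform point in each cell. Evaluate level $r$ at the chosen points that lie in $J_j$. Summing over those points, let
$$I_{r,j}=|J_j|\,b+\rho\sum_t\big(X_r(t)-b\big).$$
The run outputs
$$V=\sum_{r,j}I_{r,j}+\sum_j\Big(\sum_{i:c_i\in J_j}\hat g_{ij}-\int_{J_j}\lambda(t)\sum_{i\in A_t}\hat g_{ij}\,dt\Big).$$
The second sum needs no queries.

### 4.5 Cost and error

**Cost.** At each level, the values $d$ sum to at most $2n/r$. So the expected cost of a run is at most
$$\sum_{r,j}\frac{2r\tau}\rho=\sum_{r,j}\frac{2(rd+\tau n)}{\sqrt n}\lesssim\sqrt n .$$

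**Integration error.** Condition on $x$, the pilot and the clocks. The $I_{r,j}$ are then independent, and their sum has mean $\int_JG$.

The function $f=\mathbf 1_{J_j}\cdot(\tilde U^+-\tilde U^--b)$ has total variation at most $2d$. Its squared oscillations over the cells therefore sum to at most $4d^2$. Splitting $\mathbf 1_{J_j}\cdot(X_r-b)$ into $f$ and a remainder gives
$$\mathrm{Var}\,I_{r,j}\le8\rho^2d^2+2\rho\int_{J_j}\mathbb E(X_r-\tilde U^++\tilde U^-)^2 .$$
We always have $\rho d\le\tau\sqrt n$ and $\rho\le r/\sqrt n$. Remove the conditioning and use (12):
$$\mathbb E\Big(\sum_{r,j}I_{r,j}-\int_JG\Big)^2\lesssim\tau n+\sqrt n/\tau\lesssim n^{3/4}.$$

**Clock error.** Let $V'$ be $V$ with $\int_JG$ in place of $\sum_{r,j}I_{r,j}$. Then $h^\circ-V'$ equals
$$\sum_j\Big(\sum_{i:c_i\in J_j}\big[g(p_i(c_i-))-\hat g_{ij}\big]-\int_{J_j}\lambda(t)\sum_{i\in A_t}\big[g(p_i(t))-\hat g_{ij}\big]dt\Big).$$
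By (b), given $x$, the skeleton and the pilot, this is the final value of a compensated jump martingale. It has conditional mean zero. Its overall second moment is
$$\mathbb E\sum_j\int_{J_j}\lambda(t)\sum_{i\in A_t}\big(g(p_i(t))-\hat g_{ij}\big)^2dt .$$
Property (a) still holds after conditioning on the pilot samples taken at $s_j\le t$. So this is at most the left side of (11), which is $\lesssim n^{3/4}$.

**Conclusion.** Let $\hat h$ be the average of $N$ runs that share the skeleton and the pilot. Given those and $x$, the errors $V-h^\circ$ of the runs are independent and have mean zero. With (9),
$$\mathbb E(\hat h-h)^2\le\tilde O(n^{3/4})/N+\varepsilon^2/2 .$$
Taking $N=\tilde O(n^{3/4}/\varepsilon^2)$ gives error at most $\varepsilon^2$ at expected cost $\tilde O(n^{5/4}/\varepsilon^2)$. ∎

## 5. The lower bound in Theorem 1

One ordinary sample simulates a subcube query to a product distribution. So it suffices to prove a sample lower bound for product distributions.

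**Two priors.** Let $D=\lceil4\log_2n\rceil$. Take the nodes $0,\pm1$ and $u_j=C_0j^2$ for $1\le j\le D$, where $C_0$ is a large constant. The divided-difference weights $\kappa(z)\propto\prod_{z'\ne z}(z-z')^{-1}$ annihilate polynomials of degree at most $D+1$. Normalize them so that $\kappa(0)=1$. Then
$$\kappa(\pm1)=-\frac12\prod_j\frac{u_j}{u_j\mp1},\qquad|\kappa(u_j)|=\frac{2(D!)^2}{(u_j^2-1)(D-j)!\,(D+j)!}\le\frac2{u_j^2-1}.$$
Let $P_0$ and $P_1$ be the normalized positive and negative parts of $\kappa$. Their first $D$ moments agree. Also $\mathbb E_{P_0}|z|=O(1/C_0)$ and $P_1(-1)\ge1/3$.

**Separation.** Let $\alpha=40\varepsilon$, and let
$$\nu=\mathrm{Ber}(1/n)^{\otimes n},\qquad\mu=\bigotimes_i\mathrm{Ber}\big((1+\alpha z_i)/n\big),$$
where the $z_i$ are i.i.d. from $P_0$ or from $P_1$.

Under $P_0$, with probability $0.99$ we have $d_{TV}\le\alpha\sum_i|z_i|/n\le\varepsilon$. Under $P_1$, with probability $1-o(1)$ at least $\lceil n/4\rceil$ coordinates have $z_i=-1$. Consider the event that $\lceil n/4\rceil$ such bits are all zero. Its probabilities under $\mu$ and $\nu$ differ by at least $3\alpha/16>7\varepsilon$.

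**Indistinguishability.** With $q$ samples, the coordinate counts are independent sufficient statistics. Take likelihood ratios of one count with respect to $\mathrm{Bin}(q,1/n)$. The ratios for parameters $z$ and $z'$ have inner product $(1+\alpha^2zz'/(n-1))^q$. So the squared $\ell_1$ distance between the two mixtures for one count is at most
$$\sum_{d>D}\binom qd\Big(\frac{\alpha^2}{n-1}\Big)^d\big(\mathbb E_{P_0}z^d-\mathbb E_{P_1}z^d\big)^2\le4\sum_{d>D}\Big(\frac{q\alpha^2u_D^2}{n-1}\Big)^d .$$
For $q\le cn/(\varepsilon^2\log^4n)$, this is at most $4\cdot2^{-D}\le4n^{-4}$. The two experiments are then within total variation distance $O(1/n)$, so no estimator succeeds on both. ∎

## 6. The prefix lower bound: proof of Theorem 3

We build a block whose distance depends on a hidden phase, and show that learning the phase takes nearly $n^2$ queries. We then combine many blocks. Notation in this section is local, and constants may depend on $A$.

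### 6.1 One block

Let $H=\lceil3\log_2n\rceil$, and let $N\in[n/3,n/2]$ be a multiple of $2H$. Put $\delta=N^{-1/2}$. Let $m$ be an even integer within $2$ of $c_1\sqrt N/\log n$, for a small constant $c_1$, and put $\theta=2\pi/m$.

A block is a pair of distributions on $N+2$ bits. It has an *offset* $a\in\{0,m/2\}$ and independent uniform hidden bits $s_w$, one for each $w\in\{0,1\}^{<N}$.

- After a prefix $w$ of length less than $N$, the next bit equals $s_w$ with probability $(1+\delta)/2$ under $\mu$, and with probability $(1-\delta)/2$ under $\nu$.
- For a leaf $x\in\{0,1\}^N$, let $k(x)=\#\{i:x_i=s_{x_{<i}}\}$. Under both distributions, bit $N+1$ is zero with probability $\frac12+\frac14\cos\big(\theta(k(x)-N/2+a)\big)$.
- Bit $N+2$ is zero under $\mu$, and copies bit $N+1$ under $\nu$.

The two distributions overlap exactly where bit $N+1$ is zero. Let $\varrho=(1-\delta)/(1+\delta)$ and
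$$\Omega(\varphi)=(1-\delta^2)^{N/2}\sum_j2^{-N}\binom N{N/2+j}\varrho^{|j|}\cos(\varphi j).$$
Group the leaves by $j=k(x)-N/2$. For every choice of hidden bits,
$$1-d_{TV}=\tfrac12\Omega(0)\pm\tfrac14\Omega(\theta),$$
where the offset determines the sign.

The Fourier series of the binomial factor is $\cos^N(\varphi/2)\ge0$. The Fourier series of $\varrho^{|j|}$ is the Poisson kernel
$$P(\varphi)=\frac{1-\varrho^2}{|1-\varrho e^{i\varphi}|^2}\ge\frac\delta{4\delta^2+\varphi^2}.$$
Convolve the two, and keep only the range $|\varphi|\le\delta$:
$$\Omega(\theta)=\frac{(1-\delta^2)^{N/2}}{2\pi}\int_{-\pi}^\pi\cos^N(\varphi/2)\,P(\theta-\varphi)\,d\varphi\ge\frac{c\delta^2}{\theta^2}\ge\frac{c'}{\log^2n}.\tag{13}$$

### 6.2 The offset is hidden

**Lemma 10.** Let $D=2A+5$. For small enough $c_1,c_2$, consider any algorithm making at most $q_0=\lfloor c_2n^2/\log^3n\rfloor$ prefix queries to a random block. Its transcripts under the two offsets are within total variation distance $n^{-D}$.

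*Proof.* We may assume that the algorithm is deterministic. A query *visits* a node $w\in\{0,1\}^{<N}$ if the oracle generates the bit following $w$. The *vote* of the visit is that bit for a query to $\mu$, and its complement for a query to $\nu$. Given the hidden bits, the votes at $w$ are independent and equal $s_w$ with probability $(1+\delta)/2$.

**Good transcripts.** For a large constant $C$, call a transcript *good* if both of the following hold.

1. Each query visits at most $C\log n$ previously visited nodes.
2. At each *light* node, meaning one with at most $N/(C\log n)$ visits, the two vote counts differ by at most $\sqrt N$.

Each depth contains at most $q_0$ previously visited nodes. So after generating $d$ bits, a query is at such a node with probability at most $q_0(2/3)^d$. Summing over $d\ge C\log n-1$ and over the queries bounds the failure probability of condition 1. For condition 2, apply Hoeffding's inequality with a union bound over the visited nodes and their visit counts. Under either offset, the transcript is good with probability at least $1-n^{-D-1}$.

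Fix a good transcript. It contains at most $q_0C\log n$ repeat visits. For small $c_2$, at most $N/(2H)$ nodes are therefore not light.

**The likelihood.** Call a leaf *used* if the oracle generated bit $N+1$ there. There are at most $q_0<2^H$ used leaves. The probability of the transcript under offset $a$ is a factor independent of $a$, multiplied by
$$\mathbb E\prod_{x\text{ used}}f_x\big(a+k(x)\big).$$
Here each $f_x$ is a positive function on $\mathbb Z_m$. The expectation is over independent bits $s_w$, each with its posterior law given its own votes. At a light node, the posterior odds are at most $\varrho^{-\sqrt N}\le e^3$ in either direction.

Cut the tree into $H$ layers of depth $N/H$. Any downward path through one layer contains at least $N/(2H)$ light nodes. Consider the path's contribution to $k$, modulo $m$. Its nontrivial Fourier coefficients have modulus at most
$$\exp\big(-cN/(Hm^2)\big)\le n^{-D-10}.$$
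So each residue has probability $(1\pm n^{-D-9})/m$.

**Induction over layers.** For a node $v$ on a layer boundary, define
$$M_v(\phi)=\mathbb E\prod_{x\text{ used, below }v}f_x(\phi+k_{v\to x}),\qquad\phi\in\mathbb Z_m,$$
where $k_{v\to x}$ is the contribution of the path from $v$ to $x$. Let $\ell_v$ be the number of used leaves below $v$, counting a leaf as below itself. Write $\mathrm{osc}\,M=\ln(\max M/\min M)$, and put $\zeta=3n^{-D-9}$.

We claim that if $v$ is $h$ layers above the leaves and $\ell_v<2^h$, then $\mathrm{osc}\,M_v\le h\ell_v\zeta$.

This is clear when $\ell_v=0$, which covers $h=0$. Otherwise, independence of the subtrees gives
$$M_v(\phi)=\mathbb E\prod_{v'}M_{v'}(\phi+k_{v\to v'}),$$
where $v'$ ranges over the descendants of $v$ one layer down. At most one of them has $\ell_{v'}\ge2^{h-1}$. By induction, the product of the other factors is constant up to a total log-oscillation of $(h-1)\ell_v\zeta$. The exceptional factor, if there is one, is averaged over a nearly uniform residue. Its expectation therefore has log-oscillation at most $\zeta$. This proves the claim.

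At the root, the claim shows that each good transcript has likelihood ratio $e^{\pm Hq_0\zeta}=1\pm n^{-D-1}$ between the offsets. The lemma follows. ∎

### 6.3 Many blocks

Let the first $n-N-2$ bits be uniform under both distributions, and let them select one of $2^{n-N-2}$ independent blocks. Put $\gamma=4\varepsilon/\Omega(\theta)$. By (13) and the assumption on $\varepsilon$, we have $\gamma\le1/4$.

Give each block offset $0$ with probability $1/2+\gamma$ in one experiment, and with probability $1/2-\gamma$ in the other. The overlap $1-d_{TV}$ is the average of the block overlaps. With probability $1-o(1)$, it equals $\Omega(0)/2\pm2\varepsilon+o(\varepsilon)$, with the sign determined by the experiment. An $\varepsilon$-estimator therefore distinguishes the two experiments.

Suppose the estimator makes $q\le n^{2A+2}$ queries, since otherwise there is nothing to prove. We simulate it using a coin of bias $1/2\pm\gamma$. Each query touches one block. Answer the first $q_0$ queries to a block as if its offset were $0$. If the block is queried again, toss the coin to choose its offset. From then on, answer from the true conditional law given that offset and the block's transcript.

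Replace the real blocks by simulated ones one at a time, in the order in which they are first touched. By Lemma 10, each replacement changes the experiment by at most $n^{-D}$ in total variation. The total change is at most $qn^{-D}=o(1)$.

The simulation determines the sign of the bias with constant advantage, using at most $q/q_0$ tosses. This requires at least $c/\gamma^2$ tosses. Hence
$$q\ge\frac{c\,q_0}{\gamma^2}\ge\frac{c'\,n^2}{\varepsilon^2\log^7n}.\qquad∎$$
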